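# Holographic duals for five-brane webs with mutually non-local seven-branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct and classify the regular $AdS_6\times S^2$ solutions of Type IIB supergravity with 16 supersymmetries, five-brane poles and arbitrary seven-branes, whose monodromies need not commute. A web of five-branes and seven-branes is realized by such a solution if and only if it obeys the s-rule and a quadratic invariant of its charges is positive. The solution is then unique, and every regular solution arises from a web. The solutions include infinite families with no five-brane poles, whose internal space is a compact four-sphere.

## I. Introduction

Five-dimensional superconformal field theories [1] are known mainly through string theory. A large class of them lives on junctions of $(p,q)$ five-branes in Type IIB [2]. The class grows considerably when groups of five-branes are allowed to end on seven-branes [3,4]. One theory then has many presentations, related by Hanany–Witten moves [5], and supersymmetry restricts the charges through the s-rule. The seven-branes of a typical web are mutually non-local.

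The holographic description starts from the local $AdS_6\times S^2$ solutions of [6], which are warped over a Riemann surface $\Sigma$. D'Hoker, Gutperle and Uhlemann [7] obtained global solutions on the disc with $L\ge3$ five-brane poles. Later work added mutually local seven-branes [8], with which two poles suffice [9]. A single orientifold or S-fold puncture can be introduced by taking quotients [10,11]. Recently Kim [12] proved that $\Sigma$ must be a disc when there is no monodromy and, under further assumptions, when there are mutually local seven-branes or orientifolds. These results do not cover general webs with non-commuting monodromies.

In this paper we treat arbitrary seven-branes. We determine which webs have a regular solution, prove that the solution is unique, and show that there are no other regular solutions. We obtain the solutions from a real Monge–Ampère equation in the plane of the web. The main difficulty is that the Hanany–Witten presentation in which this equation can be solved is not known in advance. We therefore impose convexity in all presentations at once and let the solution select one.

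Several ingredients come from elsewhere. The relation between holomorphic functions and the Monge–Ampère equation goes back to Jörgens [13]. Without seven-branes, our equation is the one obeyed by Ronkin functions of Harnack curves [14]. The algebraic surface attached to a web is that of Alexeev, Argüz and Bousseau [15]. Convexity in all presentations is familiar from cluster varieties [16]. Our envelope construction is in the spirit of non-Archimedean pluripotential theory [17], and Monge–Ampère metrics on particular singular affine surfaces were studied in [18].

The local solutions and the regularity conditions are given in sec. II. Webs are introduced in sec. III, where we state the main result. Global solutions are constructed in sec. IV, and the converse and uniqueness are proved in sec. V. Compact examples follow in sec. VI and a discussion in sec. VII.

## II. Type IIB Ansatz and local solutions

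The fields take the form

$$ds^2=f_6^2\,ds^2_{AdS_6}+f_2^2\,ds^2_{S^2}+4\rho^2|dw|^2,\qquad C_{(2)}=\mathcal C\,\mathrm{vol}_{S^2},\qquad C_{(4)}=0 .$$

The general local supersymmetric solution [6] depends on two locally holomorphic functions $\mathcal A_\pm$ on $\Sigma$. With

$$\kappa^2=|\partial\mathcal A_-|^2-|\partial\mathcal A_+|^2,\quad \mathcal G=|\mathcal A_+|^2-|\mathcal A_-|^2+\mathcal B+\bar{\mathcal B},\quad \partial\mathcal B=\mathcal A_+\partial\mathcal A_--\mathcal A_-\partial\mathcal A_+, \tag{1}$$

the metric functions are

$$f_6^2=\sqrt{6\mathcal GT},\quad f_2^2=\frac{\sqrt{6\mathcal G}}{9\,T^{3/2}},\quad \rho^2=\kappa^2\sqrt{\frac{T}{6\mathcal G}},\quad T^2=1+\frac{2|\partial\mathcal G|^2}{3\kappa^2\mathcal G}.$$

The axion-dilaton and $\mathcal C$ are given explicitly in [6,7]. We change variables by setting $\mathcal G=\frac{9\pi^2}{8}G$ and

$$\mathcal A_\pm=\mp\frac{3\pi}{8}(\xi_1\mp i\xi_2),\qquad \xi_1=y_1+ix_2,\qquad \xi_2=y_2-ix_1,\qquad \tau=\frac{d\xi_1}{d\xi_2}. \tag{2}$$

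Duality acts linearly on the doublet $\xi$, and imaginary shifts of $\xi$ are gauge transformations of $\mathcal C$ [6]. From (1),

$$\kappa^2=\tfrac{9\pi^2}{16}\,\mathrm{Im}\,\tau\,|\partial\xi_2|^2,\qquad dG=-y\cdot dx .$$

Where $\kappa^2>0$, the functions $y_1,y_2$ are local coordinates, and $u=G+x\cdot y$ obeys

$$\nabla u=x,\qquad \mathrm{Hess}\,u=\frac1{\mathrm{Im}\,\tau}\begin{pmatrix}1&-\mathrm{Re}\,\tau\\-\mathrm{Re}\,\tau&|\tau|^2\end{pmatrix},\qquad \det\mathrm{Hess}\,u=1. \tag{3}$$

Conversely, a smooth convex solution of $\det\mathrm{Hess}\,u=1$ defines through (2) a doublet which is holomorphic for the metric $\mathrm{Hess}\,u=\mathrm{Im}\,\tau\,|d\xi_2|^2$. This metric has area form $d^2y$ and Laplacian $\Delta_u=u^{ab}\partial_a\partial_b$, where $u^{ab}$ is the inverse Hessian.

Let $\Sigma$ be compact and connected, with non-empty boundary, finitely many poles on the boundary and finitely many interior punctures. We allow monodromies $\xi\to M\xi+i\zeta$ with $M\in SL(2,\mathbb Z)$ and $\zeta\in\mathbb R^2$, and require $G$ to be single-valued. The solution is **regular** if the following conditions hold.

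- **(R1)** $\kappa^2>0$ and $G>0$ in the interior, away from the punctures.
- **(R2)** Away from the poles, $\xi$ extends holomorphically across $\partial\Sigma$. On the boundary $x$ is locally constant and $G=0$.
- **(R3)** At a pole $w=0$, the combination $\xi+\frac N\pi\,e\ln w$ is holomorphic, for some $N>0$ and some primitive $e\in\mathbb Z^2$.
- **(R4)** At a puncture $w=0$, after a duality transformation, $\xi_2$ and $\tau-\frac b{2\pi i}\ln w$ are holomorphic in a root of $w$, with $b\geq0$. Moreover $\xi_2-\xi_2(0)$ vanishes like $w^\beta$, with $0<\beta\le1$.

The first three conditions are those satisfied by the solutions of [7]. Hopf's lemma gives simple zeros of $G$ and $\kappa^2$ on the boundary, so the $S^2$ closes off smoothly. A pole is a five-brane stack with $(p,q)=Ne$ in the normalization of [7].

In (R4) the monodromy has trace $2\cos2\pi\beta$, which must be an integer. The punctures are therefore of Kodaira type $I_b$ for $\beta=1$, and of types $II,III,IV,I_b^*,IV^*,III^*,II^*$ for $\beta=\frac56,\frac34,\frac23,\frac12,\frac13,\frac14,\frac16$. At each of them

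$$T^2=1+\frac{|y_1-\tau y_2|^2}{3G\,\mathrm{Im}\,\tau}\longrightarrow1 .$$

The radii $f_6,f_2$ thus stay finite, and the metric on $\Sigma$ approaches a multiple of the usual seven-brane metric $\mathrm{Im}\,\tau\,|d\xi_2|^2$. The axion-dilaton approaches $\tau$, up to a fixed duality transformation.

## III. Five-brane webs with seven-branes

### A. Webs and their solutions

A web has $n\ge0$ seven-branes and $L\geq0$ semi-infinite stacks. Seven-brane $i$ has primitive charge $v_i\in\mathbb Z^2$, lies on the ray through $v_i$, and is joined to the origin by $m_i>0$ five-branes. Several seven-branes may share a ray. Stack $\ell$ contains $N_\ell>0$ five-branes, and the primitive charges $e_\ell$ of the stacks are distinct. The multiplicities may be real, and they obey $\sum m_iv_i+\sum N_\ell e_\ell=0$.

We write $a\wedge b=a_1b_2-a_2b_1$ and $(p)_+=\max(p,0)$. Homogeneous will mean positively homogeneous of degree one. For a function $\varphi$ and a primitive vector $v$, choose $\nu$ with $v\wedge\nu=1$. The slope along the ray and the kink across it are

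$$\varphi'_v(s)=\frac{d}{ds}\varphi(sv),\qquad [\varphi]_v(s)=\lim_{\epsilon\downarrow0}\frac{\varphi(sv+\epsilon\nu)+\varphi(sv-\epsilon\nu)-2\varphi(sv)}{\epsilon}.$$

Relations between them are understood at points where the slope exists.

Let $h$ be a homogeneous piecewise linear function whose kink on each ray is the number of five-branes there. It is unique up to a linear function, and is the support function of the polygon $P$ dual to the web. With $|\cdot|$ denoting area, set

$$c_i=h(v_i)-m_i,\qquad \Phi_v(p)=\sum_{i:\,v_i=v}(p-c_i)_+,\qquad \mathfrak a=|P|-\frac12\sum_im_i^2 .$$

The Hanany–Witten move of brane $i$ acts on the graph of any function by

$$(y,\varphi)\ \to\ (y,\varphi)+(v_i\wedge y)_+\,(v_i,c_i). \tag{4}$$

It acts in the same way on the other pairs $(v_j,c_j)$, and it reverses the sign of $(v_i,c_i)$. Differentiating (4) shows that on each ray

$$[\varphi]_v-\sum_{j:\,v_j=v}(\varphi'_v-c_j)\quad\text{is invariant.} \tag{5}$$

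Applied to $h$, the move replaces $m_i$ by $h(v_i)+h(-v_i)-m_i$. A presentation reached by a sequence of moves is a **frame**. The web obeys the **s-rule** if all $m_i$ are positive in every frame. Strict positivity loses nothing, since a seven-brane with $m_i=0$ is detached and can be deleted.

Now consider a frame with all $m_i>0$, and a convex function $u$ with $u-h$ non-negative and bounded. Suppose that $\Omega=\{u>h\}$ contains the origin, that $u$ is differentiable at the origin and along each ray, and that in $\Omega$

$$\det\mathrm{Hess}\,u=1\ \ \text{off the seven-brane rays},\qquad [u]_v=\Phi_v(u'_v)\ \ \text{on them}. \tag{6}$$

Near a point of a ray where $u'_v$ differs from the $c_i$ of that ray, moving the branes with $c_i<u'_v$ removes the kink. We call the resulting coordinates a **flat chart**. Off the rays, the original coordinates are a flat chart. Flat charts are related by products of the seven-brane monodromies $\xi\to\xi+(v_i\wedge\xi+ic_i)v_i$, which preserve $G$. Brane $i$ therefore sits where $u'_{v_i}=c_i$, and its branch cut points outward.

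A regular solution **realizes** the web if, in some frame, it is obtained from such a function $u$ through (2) and (3) in the flat charts, with $\Omega$ as the interior of $\Sigma$. Our main result is the following.

> **(a)** Every web which obeys the s-rule and has $\mathfrak a>0$ is realized by a regular solution. The surface $\Sigma$ is a disc, and its poles carry the charges $N_\ell e_\ell$. All punctures are of type $I_b$, except possibly one at $y=0$.
>
> **(b)** This solution is unique up to duality and gauge transformations.
>
> **(c)** Every regular solution, with no assumption on the topology of $\Sigma$, realizes a web. Every web which is realized obeys the s-rule and has $\mathfrak a>0$.

### B. The surface of a web

Following [15], take a smooth complete fan containing all $v_i$ and $e_\ell$. In its toric surface, blow up one very general point of the divisor of $v_i$ for each $i$. This gives a surface $Y$ with exceptional curves $E_i$ and an anticanonical cycle $D=\sum_vD_v$. Refining the fan blows up nodes of $D$. For a homogeneous function $g$, define the real divisor classes

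$$D(g)=\sum_vg(v)D_v,\qquad \Lambda(g)=D(g)+\sum_ic_iE_i .$$

They are compatible with push-forward between fans. If $g$ is linear on the cones of the fan, they are also compatible with pull-back, and

$$\Lambda(g)\cdot E_i=g(v_i)-c_i,\qquad \Lambda(g)\cdot D_v=[g]_v-\sum_{i:\,v_i=v}\big(g(v)-c_i\big). \tag{7}$$

We use standard facts about divisors on surfaces [19]. A class is pseudo-effective if it is a limit of effective classes, and big if it lies in the interior of that cone. It is nef if it meets every curve non-negatively. A class with positive square and positive product with some nef class is big. Since $\Lambda(h)^2=2\mathfrak a$, and the product of $\Lambda(h)$ with the toric class of $P$ is $2|P|$, the class $\Lambda(h)$ is big when $\mathfrak a>0$. We need five further properties.

**(G1)** *A curve of negative square which is not in $D$ is a $(-1)$-curve meeting $D$ once.* We call such curves exceptional. Adjunction leaves only one alternative, a $(-2)$-curve disjoint from $D$. Such a curve would impose a multiplicative relation on the blown-up points, so it is absent for very general points.

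**(G2)** *Every set of disjoint exceptional curves is contained in the set $\{E_i\}$ of some frame.* After contracting the curves and refining the fan, the surface can again be presented as a blow-up of a toric surface [20, Prop. 1.3]. Any two such presentations of $Y$ are related by refinements and elementary transformations [21, Prop. 3.27], and the latter are the Hanany–Witten moves [15]. Explicitly, $E_i$ is replaced by $F-E_i$, where

$$F=\sum_v(v_i\wedge v)_+D_v+\sum_j(v_i\wedge v_j)_+E_j .$$

Rewriting $\Lambda(g)$ in the new basis reproduces (4), so $\Lambda(g)$ is independent of the frame.

**(G3)** *The exceptional curves which meet a pseudo-effective class negatively all belong to one frame. In particular there are at most $n$ of them.* They lie in the negative part of the Zariski decomposition, whose intersection matrix is negative definite. They are therefore disjoint, and (G2) applies.

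**(G4)** *A nef class $\Lambda$ which meets three components of $D$ positively is big.* Otherwise $\Lambda^2=0$ and $K_Y\cdot\Lambda<0$. The cone theorem then gives a $K_Y$-negative extremal curve $C$ with $\Lambda\cdot C=0$. If $C^2=-1$, contract it and repeat. Eventually $C^2\geq0$, and the Hodge index theorem makes $\Lambda$ a multiple of the fibre class of a ruling. This class is nef and integral and has product 2 with $D$, so it meets at most two components.

**(G5)** *Let $g$ be linear on the cones of a fan, with $\Lambda(g)$ big. Then there are $\epsilon>0$ and a homogeneous piecewise linear $\tilde g\le g-2\epsilon|y|$ such that, for all $|x|\le\epsilon$, the function $\tilde g+x\cdot y$ is convex in every frame and has an effective class.*

To see this, write $\Lambda(g)$ as an ample class plus an effective divisor. Refine the fan until the components outside $D$ avoid the nodes, and move a small boundary divisor from the first term to the second. This gives

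$$\Lambda(g)=A+Z+D(a),$$

with $A$ ample, $a>0$ away from the origin, and $Z$ effective and disjoint from the nodes. Set $\tilde g=g-a$. For small $x$ the class $A+D(x\cdot y)$ is still ample, so $\Lambda(\tilde g+x\cdot y)$ is represented by an effective divisor which avoids the nodes. By (7), the kinks in any frame are the products of the image of this divisor with the toric divisors. They are non-negative.

## IV. Global solutions

We now prove (a), for a web which obeys the s-rule and has $\mathfrak a>0$. We define $u$ as a maximal subsolution, derive (6), and then examine the origin, the punctures and the boundary.

### A. The maximal subsolution

For a convex function $\varphi$, let $\gamma_\varphi(y)=\lim_{s\downarrow0}(\varphi(sy)-\varphi(0))/s$ be its tangent cone at the origin. Call $\varphi$ **admissible** if it is convex in every frame and $\Lambda(\gamma_\varphi)$ is pseudo-effective for every fan. Admissibility is preserved by maxima and by locally uniform limits. Indeed, the tangent cone can only increase under these operations, and this adds an effective divisor.

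An admissible function obeys, in each frame,

$$[\varphi]_v\ge\Phi_v(\varphi'_v), \tag{8}$$

as one sees by moving any subset of the branes on the ray. There is a converse which involves only one frame.

*Criterion. Suppose that $\Lambda(\gamma_\varphi)$ is pseudo-effective for every fan, and that a frame $S$ contains all exceptional curves which meet it negatively. If $\varphi$ is convex and obeys (8) in $S$, then it is admissible.*

For an exceptional curve $E$ meeting $D_v$, set $\mu_E=\varphi'_v-\gamma_\varphi(v)+\Lambda(\gamma_\varphi)\cdot E$. This is independent of the frame. It equals $\varphi'_v-c_i$ for $E=E_i$, and is non-negative for $E\notin S$. By (5), the kink in another frame $S'$ is

$$[\varphi]_v-\sum_{E\in S\setminus S'}\mu_E+\sum_{E\in S'\setminus S}\mu_E\ \ge\ [\varphi]_v-\Phi_v(\varphi_v')\ \ge\ 0,$$

where the sums run over curves meeting $D_v$. Changes of frame are linear off finitely many rays, so $\varphi$ is convex in $S'$.

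Let $\mathcal P$ be the set of admissible $\varphi$ such that $\varphi-h$ is non-negative and bounded, and $\det\mathrm{Hess}\,\varphi\geq1$ almost everywhere on $\{\varphi>h\}$. This set is independent of the frame, and it contains $h$ by the s-rule. Define

$$u=\sup_{\varphi\in\mathcal P}\varphi,\qquad\Omega=\{u>h\},\qquad\gamma=\gamma_u. \tag{9}$$

The gradient of any $\varphi\in\mathcal P$ lies in $P$, so $\{\varphi>h\}$ has area at most $|P|$. Since $\varphi-h$ is uniformly Lipschitz, it is uniformly bounded and tends to zero at infinity. The set $\mathcal P$ is closed under maxima, so $u$ is an increasing limit of its members. Weak continuity of the Monge–Ampère measure [22] then gives $u\in\mathcal P$.

By (G3) we may choose a frame containing all exceptional curves which meet $\Lambda(\gamma)$ negatively. We work in this frame for the rest of the section. We call brane $i$ **displaced** if $\gamma(v_i)<c_i$, and **central** otherwise. The maximality of $u$ has two consequences.

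**(M1)** *No convex function $\psi$ which obeys (8) and $\det\mathrm{Hess}\,\psi\geq1$ a.e. near a point $y^0\neq0$ can touch $u$ strictly from below at $y^0$.* Otherwise replace $u$ near $y^0$ by $\max(u,\psi+\delta)$, with $\delta>0$ small. This leaves $\gamma$ unchanged, so the criterion gives a larger member of $\mathcal P$.

**(M2)** *No $g\le\gamma$ which is linear on the cones of a fan has $\Lambda(g)$ big.* Otherwise take $\tilde g$ and $\epsilon$ from (G5), choose $0<\delta<\epsilon^2$, and form the admissible function

$$\psi=u(0)+\delta+\tilde g+\max_{|x|\le\epsilon}\left(x\cdot y-\tfrac12|x|^2\right).$$

It exceeds $u$ at the origin, and can do so only for $|y|<\delta/\epsilon$. There its Hessian is the identity almost everywhere. Hence $\max(u,\psi)$ is a larger member of $\mathcal P$.

Since $\Lambda(h)$ is big, (M2) shows that $u\ne h$. Along each ray $u-h$ is convex and tends to zero, so it is non-increasing. Thus $\Omega$ is a star-shaped neighbourhood of the origin, of finite area.

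### B. The equation away from the origin

We call a convex function a supersolution if no smooth convex function with $\det\mathrm{Hess}>1$ touches it from below. We use local versions of two classical facts about the equation in the plane [22].

**(A1)** *If $f$ is convex with $\det\mathrm{Hess}f\geq1$ a.e. on a convex set $V$, then $|V|\le C\,\mathrm{osc}_Vf$. If $f$ is also Lipschitz, it is not affine on any segment in the closure of $V$.*

After a unimodular map, $V$ contains a disc of radius $r$ comparable to $|V|^{1/2}$. On the concentric disc of half the radius, $|\nabla f|\le2\,\mathrm{osc}f/r$. The gradient image of that disc has area at least $\pi r^2/4$, which gives the bound. If $f$ were affine on a segment, we could subtract the supporting plane which is steepest on a side lying in $V$. On an adjacent rectangle of height $\eta$ the oscillation would then be $o(\eta)$, contradicting the bound.

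**(A2)** *Let $f$ be a supersolution in a sector about the positive $y_1$-axis, with $f\geq a|y_2|$ for some $a>0$, and $f(s,0)=o(s)$. Then $f(s,0)=0$ for small $s>0$.*

For $|p|<a/2$ and small $s$, set $H(s,p)=\min_{y_2}\big(f(s,y_2)-py_2\big)$. Then $0\le H\le f(s,0)$, and the minimum is attained at $y_2=o(s)$, inside the sector. Suppose that a smooth $\psi$ with $\psi_{ss}+\psi_{pp}>0$ touches $H$ from below. Since $H$ is concave in $p$, we may assume $\psi_{pp}<0$. The local Legendre transform $\max_p(\psi+py_2)$ is then convex, touches $f$ from below, and has Hessian determinant $-\psi_{ss}/\psi_{pp}>1$. This is excluded, so $H$ is superharmonic. It is non-negative and $o(s)$, so it vanishes by Hopf's lemma. Finally, $H(s,0)=0$ forces $f(s,0)=0$.

Call a point $y\neq0$ **ordinary** if none of the $c_i$ of its ray lies in the closed interval between the two one-sided slopes of $u$ there. A flat chart is defined at each ordinary point. In this chart $u$ is a supersolution by (M1), because a smooth function touching $u$ obeys (8) with equality near the point.

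Now take any $y^0\neq0$, and choose unimodular coordinates in which its ray is the positive $y_1$-axis. Write $\Phi$ for the function $\Phi_v$ of this ray, which is zero if the ray carries no seven-branes. Let $[p_-,p_+]$ be the projection of the subdifferential $\partial u(y^0)$ to the $x_1$-axis, and let $l(p)$ be the length of its vertical chord over $p$. Taking limits of (8) along the ray gives $l\ge\Phi$ at $p_\pm$. Since $l$ is concave and $\Phi$ is convex, the inequality holds on the whole interval.

Suppose that $p_-<p_+$. If $l(p)>\Phi(p)$ at an interior $p$, some segment $\{p\}\times[q,q+\Phi(p)+\eta]$ with $\eta>0$ lies in the interior of $\partial u(y^0)$. Then

$$\psi=u(y^0)+p\,(y_1-y_1^0)+q\,y_2+\big(\Phi(p)+\eta\big)(y_2)_++\tfrac12|y-y^0|^2$$

violates (M1). Hence $l=\Phi$, and both are affine on the interval. After moving the branes with $c_i\le p_-$, the subdifferential is a non-vertical segment, so the tangent cone has a crease transverse to the ray. By (A2), $u$ is affine on a short segment in that direction and has a crease along it. The function $h$ is linear near the middle of this segment, so $u>h$ on at least one side. This contradicts (A1).

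Thus $p_-=p_+=p$, and $u$ is continuously differentiable along every ray. By (A1) its slope is strictly increasing within $\Omega$.

Next let $y^0$ lie in $\Omega$, or be the point where its ray leaves $\Omega$. The points just before it on the ray are ordinary. If $l(p)>\Phi(p)$, then (A2), applied in their flat chart and in the inward direction, would make $u$ affine along the ray in $\Omega$. Hence

$$l(p)=\Phi(p). \tag{10}$$

This proves the kink condition in (6). At ordinary points of $\Omega$, in a flat chart, $u$ is both a subsolution and a supersolution of $\det\mathrm{Hess}\,u=1$. In two dimensions such a function is smooth [22].

Along its ray, the slope $u'_{v_i}$ increases from $\gamma(v_i)$ to $h(v_i)>c_i$. Each displaced brane therefore has exactly one position $u'_{v_i}=c_i$, which lies in $\Omega$. All other points $y\neq0$ are ordinary. Finally, the ray of a stack $e_\ell$ never leaves $\Omega$. At an exit point the kink of $u$ would be at least $[h]_{e_\ell}=N_\ell+\Phi(h(e_\ell))$, contradicting (10).

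### C. The origin

Near the origin, the flat charts are obtained by moving the central branes. In these charts $\gamma$ is convex. It has no creases, since by (A2) a crease would make $u$ affine along a ray in $\Omega$. We now show that $\gamma$ is linear.

Let $Y'$ be the surface obtained by contracting the displaced $E_i$, and let $\Lambda'$ denote the corresponding classes. In this subsection products are taken on $Y'$, for fans with sufficiently thin cones. The class $\Lambda'(\gamma)$ is pseudo-effective. By (7), its product with $D_v$ is the kink, in a flat chart, of the linear interpolation of $\gamma$, which is non-negative. By (G1), an exceptional curve of $Y'$ misses the contracted points and lifts to an exceptional curve of $Y$. It then meets $\Lambda'(\gamma)$ non-negatively, by our choice of frame. Thus $\Lambda'(\gamma)$ meets every curve of negative square non-negatively, and so it is nef.

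Suppose that $\gamma$ is not linear in the flat charts. As it has no creases, there are $n+4$ disjoint thin closed sectors on each of which it is not linear. On sector $k\le n+1$, let $\chi_k$ be $\gamma$ minus the maximum of its two tangent planes along the edges of the sector. Extend $\chi_k$ by zero. Then $\chi_k\geq0$, and $\gamma-\sum t_k\chi_k$ is convex in the flat charts for $0\le t_k\le1$.

Fix a fan. Let $t_k$ be the largest number in $[0,1]$ for which $\Lambda'(\gamma-t_k\chi_k)$ meets all exceptional curves non-negatively, and consider

$$\Lambda_s=\Lambda'\Big(\gamma-s\sum_kt_k\chi_k\Big),\qquad0\le s\le1 .$$

The sectors are disjoint, so these classes meet all curves of negative square non-negatively. They also meet some $D_v$ positively in each of the last three sectors. Whenever $\Lambda_s$ is pseudo-effective it is therefore nef, and big by (G4). Pseudo-effectivity is a closed condition and bigness is an open one, so $\Lambda_1$ is big.

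If all $t_k$ were smaller than one, we could increase them slightly. This would give a big class meeting $n+1$ distinct exceptional curves negatively, contrary to (G3). So $t_k=1$ for some $k$, and $\Lambda'(\gamma)-D(\chi_k)$ is pseudo-effective. Taking its product with the nef class $\Lambda'(\gamma)$ gives

$$\Lambda'(\gamma)^2\ \ge\ \min_k\sum_v\chi_k(v)\,\Lambda'(\gamma)\cdot D_v .$$

As the fan is refined, each sum converges to the integral of $\chi_k$ against the curvature measure of $\gamma$. The integral is positive, since $\nabla\gamma$ passes continuously from one edge value to the other across the region where $\chi_k>0$. Thus $\Lambda'(\gamma)^2$ has a positive lower bound on all sufficiently fine fans.

Let $g_1=|y_1|+|y_2|$, and take fans containing the axes. The numbers $\Lambda'(\gamma)\cdot D(g_1)$ and $D(g_1)^2$ do not depend on the fan. Hence, for some $\epsilon>0$ independent of the fan, the class $\Lambda'(\gamma-\epsilon g_1)$ has positive square and positive product with $\Lambda'(\gamma)$. It is therefore big. On a fine fan, the linear interpolation $g$ of $\gamma-\epsilon g_1$ lies below $\gamma$. On $Y$ the class

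$$\Lambda(g)=\Lambda'(g)+\sum_{i\ \text{displaced}}\big(c_i-g(v_i)\big)E_i$$

is then big, contradicting (M2). So $\gamma$ is linear in the flat charts, and $\Lambda'(\gamma)\cdot D_v=0$ for all $v$.

The function $u-u(0)-\gamma$ is now positive and strictly convex in the flat charts around the origin. Let $g_2$ be the homogeneous function which equals one on a small level curve of it. Then $g_2$ is positive, convex in the flat charts and nowhere linear, so $D(g_2)^2>0$. The nef class $\Lambda'(\gamma)$ is orthogonal to $D(g_2)$, so it vanishes by the Hodge index theorem. By (7), $\gamma(v_i)=c_i$ for all central branes, and $\gamma$ has no kinks in the original coordinates. Thus $u$ is differentiable at the origin, and the central branes sit there.

### D. The punctures

Let $y^0$ be the origin or the position of a displaced brane. By the preceding subsection and (10), the tangent cone of $u$ at $y^0$ is affine in each surrounding flat chart. Subtracting it gives a positive single-valued function $f$ on a punctured neighbourhood. In the flat charts $f$ is smooth and convex, with $\Delta_uf=2$, and $\nabla f\to0$ at $y^0$. Applying (A1) to finitely many sectors gives $|\{f<t\}|\le Ct$.

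No flux of $f$ emerges from $y^0$. To see this, let $\chi_r$ be a cutoff function which falls from one to zero between distances $r$ and $2r$ from $y^0$. The matrix $u^{ab}$ is the cofactor matrix of $\mathrm{Hess}f$. Integrating sector by sector over the disc of radius $2r$, we find

$$\Big|\int u^{ab}\partial_a\chi_r\,\partial_bf\;d^2y\Big|\le\frac Cr\sup|\nabla f|\int\mathrm{tr}\,\mathrm{Hess}f\;d^2y\le C'\sup|\nabla f|^2\to0 .$$

The flux through $\{f=t\}$ is therefore $2|\{f<t\}|\le2Ct$. On the annulus $t_2<f<t_1$, the function $\ln(t_1/f)/\ln(t_1/t_2)$ then has Dirichlet energy at most $2C/\ln(t_1/t_2)$. The modulus of the annulus diverges as $t_2\to0$, so $y^0$ is conformally a puncture $w=0$.

Since $\mathrm{Im}\,\tau>0$, the Schwarz lemma excludes a hyperbolic monodromy. On a finite cover $w=z^d$, and after a duality transformation, the monodromy therefore fixes $d\xi_2$ and shifts $\tau$ by an integer. Now $\mathrm{Im}\,\tau$ is a positive harmonic function on a punctured disc. It follows that $\tau-\frac b{2\pi i}\ln w$ is holomorphic in $z$ for some $b\geq0$, and that $\mathrm{Im}\,\tau$ is bounded away from zero. The area $\int\mathrm{Im}\,\tau\,|d\xi_2|^2$ is finite, so $d\xi_2$ is square integrable and extends holomorphically. Hence $\xi_2-\xi_2(0)\sim z^k$ with $k\geq1$.

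The function $y_2-y_2^0$ has $2k$ nodal lines at $z=0$. So the direction of $y-y^0$, continued through the flat charts from a nodal line, turns by $2\pi k$ in $d$ circuits. In the original plane it turns by $2\pi d$. Each cut contributes shears $y\to y+(v\wedge y)v$, which move no direction counterclockwise. Therefore $\beta=k/d\le1$, and (R4) holds.

At the position of $b$ displaced branes the monodromy is the $b$-th power of one shear, so the puncture has type $I_b$. If there are no central branes, the monodromy at the origin is trivial and it is a smooth point.

### E. The boundary

Consider a ray which carries no stack, and move all its seven-branes. In a thin sector around it, $u$ is convex and $h$ is linear. The set $\{u=h\}$ in this sector is convex and closed under outward scaling, and its complement has finite area. The ray therefore leaves $\Omega$, and $\partial\Omega$ is locally a convex arc which meets each ray once. By (10), $u$ is differentiable on this arc, with constant gradient $x=\nabla h$.

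The map $y\mapsto y+\nabla u$ is a homeomorphism near the arc and translates the arc itself. On $\Omega$ it is the holomorphic function $\xi_1+i\xi_2$. The Riemann mapping theorem and Carathéodory's extension theorem thus provide a half-disc coordinate in which the arc is real. Since $\mathrm{Im}\,\xi$ is constant on the arc, $\xi$ extends across it by reflection. The function $G=u-y\cdot\nabla u$ vanishes on the arc. In $\Omega$ it obeys $G\ge u-h>0$, because $u-h$ is non-increasing along rays. This proves (R1) and (R2).

For a stack, choose coordinates with $e_\ell=(1,0)$, and again move all seven-branes on the ray. Then $h$ is $N_\ell(y_2)_+$ plus a linear function. At fixed large $y_1$, the set $\Omega$ meets a thin sector in an interval, across which $x_2$ increases strictly and continuously by $N_\ell$. So $\xi_1$ maps this end of $\Omega$ conformally onto a half-strip of width $N_\ell$, and

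$$\xi_1=-\frac{N_\ell}\pi\ln w+\text{const}$$

defines a half-disc coordinate $w$. The harmonic function $x_1$ is bounded and takes the same constant value on both sides of the strip. Hence $\xi_2$ is holomorphic at $w=0$, which proves (R3).

Adding one point at the end of each ray of the star-shaped set $\Omega$ gives a closed disc $\Sigma$. This completes the proof of (a).

## V. Connection to five-brane webs

We now start from an arbitrary regular solution. We first extract its web, then derive the conditions on the web, and finally prove uniqueness.

The vector field $y\cdot\partial_y$ is invariant under all monodromies. Along it, $G$ has derivative $-y\cdot(\mathrm{Hess}\,u)\,y$, which is negative unless $y=0$. Near a puncture, $y_2$ has the local form given by (R4), and $y_1$ is strictly monotonic along its level lines. Thus $y$ identifies a neighbourhood of the puncture with a neighbourhood of the tip of an affine cone.

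The value $y^0$ at a puncture is fixed by the monodromy. If $y^0\neq0$, the puncture has type $I_b$ and $y^0$ lies on its invariant line. With the cut placed along that line, $y$ is a local homeomorphism and the flow passes through the puncture. At any zero of $y$, the flow is a dilation.

The sets $\{G\ge t\}$ with $t>0$ are compact in the interior, so every backward orbit converges to a zero of $y$. The basins of the zeros are open and disjoint, and $\Sigma$ is connected. There is therefore exactly one zero. The flow identifies the interior of $\Sigma$ with a star-shaped subset of the cone at that point. In particular $\Sigma$ is a disc.

Each Kodaira cone is a plane with seven-brane cuts [23]. One may place branes on the rays $(1,0),(0,1),(-1,-1)$ in the following numbers.

| $I_b$ | $II$ | $III$ | $IV$ | $I_b^*$ | $IV^*$ | $III^*$ | $II^*$ |
|---|---|---|---|---|---|---|---|
| $b,0,0$ | $1,1,0$ | $2,1,0$ | $3,1,0$ | $2,2,b+2$ | $2,3,3$ | $2,3,4$ | $2,3,5$ |

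Choose the gauge $x=0$ at the centre, and assign $c_i=0$ to these branes. Cut outward from every other puncture. To a puncture of type $I_b$ on the ray $v$, assign $b$ branes with $v_i=v$ and with $c_i$ equal to the value of $v\cdot x$ there. The interior of $\Sigma$ becomes a star-shaped set $\Omega\subset\mathbb R^2$. On it, $u=G+x\cdot y$ is differentiable at the origin and along rays, and it obeys (6).

On $\partial\Sigma$, the inward normal derivative of $G$ equals $y\wedge\dot y$, and it is positive by Hopf's lemma. The direction of $y$ therefore turns strictly counterclockwise along the boundary. By (R3) it passes continuously through $e$ at a pole. Hence each ray ends at exactly one boundary point or pole.

Define $h(y)$ as $y\cdot x$, with $x$ evaluated at the end of the ray through $y$. By (R2), $h$ is piecewise linear. Its kinks receive $N$ from each pole and $m_i=h(v_i)-c_i>0$ from each cut, so it defines a web. Since $G=0$ on the boundary, $u$ and $h$ agree to first order on $\partial\Omega$. By (R3), $u-h\to0$ at the poles. Extending $u$ by $h$ gives a convex function which realizes the web. This proves the first part of (c).

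Now let $u$ be any function realizing a web. Its tangent cone $\gamma$ is linear, and the limit of (6) at the origin gives $c_i\ge\gamma(v_i)$. The toric divisor of a linear function is trivial, so

$$\Lambda(\gamma)=\sum_i\big(c_i-\gamma(v_i)\big)E_i .$$

This class is effective, and only the $E_i$ can meet it negatively. Along each ray $u-h$ is convex and bounded, and it is strictly convex near the origin. Hence $h>\gamma$ away from the origin. For any other exceptional curve $E$, meeting $D_v$, it follows that

$$\Lambda(h)\cdot E=\Lambda(\gamma)\cdot E+h(v)-\gamma(v)>0 .$$

These numbers are the multiplicities $m_i$ of the other frames, so the s-rule holds.

The gradient image of $\Omega$ away from the rays has area $|\Omega|$. By (6), the subdifferentials along the rays sweep out the area $\sum_v\int\Phi_v\,dp=\frac12\sum m_i^2$. These regions lie in $P$ and overlap in a null set. Therefore $\mathfrak a\geq|\Omega|>0$, which completes (c).

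It remains to prove (b). Outside $\Omega$ the inequality (8) holds because $[u]_v\geq[h]_v$. By the criterion of sec. IV A, the function $u$ is admissible and lies in $\mathcal P$. Writing $U$ for the supremum (9), we have $u\le U$.

On $\Omega$, the function $U$ is convex in the flat charts of $u$ and obeys $\det\mathrm{Hess}\,U\geq1$ almost everywhere. The inequality of arithmetic and geometric means gives

$$\Delta_uU\ \ge\ 2=\Delta_uu$$

in the sense of distributions. Thus $U-u$ is subharmonic, also across the punctures since it is continuous. It tends to zero at infinity. If it were not identically zero, the maximum principle would give a positive maximum at a point $y^0\notin\Omega$.

Along the ray through $y^0$, the function $u-h$ has zero slope at $y^0$. The function $U-h$ is convex, positive at $y^0$ and tends to zero, so its slope there is negative. Hence $U-u$ is larger at a point slightly closer to the origin, which is a contradiction. So $u=U$. Since $U$ is independent of the frame and determines $\xi$ up to duality and gauge transformations, (b) follows.

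## VI. Solutions without five-brane poles

With mutually local seven-branes, at least one pole is needed under the assumptions of [12]. Our result allows $L=0$. In that case $\Omega$ is bounded and the $S^2$ closes off along the entire boundary of the disc. The internal space is then a compact four-sphere, with $f_6$ bounded above and away from zero. The only sources are seven-branes wrapping $AdS_6\times S^2$.

For a first family, place $k$ seven-branes on each of the rays $(1,0),(0,1),(-1,-1)$, with $m$ five-branes ending on each of them. The polygon is a triangle of side $km$, so

$$\mathfrak a=\tfrac12\,k(k-3)\,m^2 .$$

For the fan of $\mathbb P^2$ we have $\Lambda(h)=m\big((k-3)H+D\big)$, where $H$ is the class of a line. For $k\geq3$, the pull-back of this class to any refinement meets every exceptional curve positively, so the s-rule holds. There is therefore a compact solution for every $k\ge4$. The case $k=3$ is the web of the rank-$m$ $E_6$ theory [4]. It has $\mathfrak a=0$, and so has no regular solution.

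With no stacks and fewer than three seven-branes, $P$ has zero area. With exactly three and $\mathfrak a>0$, it is a triangle. Moving the first brane then gives a multiplicity $m_1'$ with $2|P|=m_1(m_1+m_1')$, or equivalently

$$m_1m_1'=2\mathfrak a+m_2^2+m_3^2 .$$

Since $\mathfrak a$ is independent of the frame, the s-rule follows by induction from $\mathfrak a>0$ alone. For example, the charges

$$v_1=(1,0),\qquad v_2=(1,5),\qquad v_3=(-2,-5),$$

with equal multiplicities $m$, have $\mathfrak a=m^2$. Three seven-branes are thus necessary and sufficient for a solution without poles.

## VII. Discussion

We have shown that the regular $AdS_6\times S^2$ solutions with five-branes and seven-branes are exactly those realizing webs which obey the s-rule and have $\mathfrak a>0$, and that each such web has one solution. For $n=0$ the conditions only ask that the conserved charges span the plane, and we recover the solutions of [7]. In general the solution selects a Hanany–Witten frame and fixes the position of every seven-brane on $\Sigma$. Mutually non-local seven-branes can coincide only at the maximum of $\mathcal G$, where they form a Kodaira singularity.

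These are statements about classical solutions with the sources (R3) and (R4). Smeared sources are not included, and we do not distinguish discrete data beyond the monodromy. The solutions are characterized by (9) rather than given in closed form. Multiplying all multiplicities by $\lambda$ replaces $u(y)$ by $\lambda^2u(y/\lambda)$ and scales the Einstein-frame metric by $\lambda$. At large charges the curvature is therefore small away from the sources, and the solutions are natural candidates for the duals of the corresponding field theories.

A comparison of the free energy, which is proportional to $\int_\Omega G\,d^2y$, with field theory would test this identification. The compact solutions are also a convenient setting for the Kaluza–Klein spectrum, since they have no five-brane throats.
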